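\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Om}{\varOmega}
\newcommand{\Si}{\varSigma}
\newcommand{\Ex}{\mathop{\null\mathbb{E}}\nolimits}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\BIS}{\mathsf{\#BIS}}
\newcommand{\numP}{\mathsf{\#P}}
\newcommand{\NP}{\mathsf{NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Slow mixing of the Ge-\v Stefankovi\v c Process]{A short proof of slow mixing\\
of the Ge-\v Stefankovi\v c Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge and \v Stefankovi\v c proposed a Markov chain on the edge subsets of a
bipartite graph as a means of sampling its independent sets. Goldberg and Jerrum
found a family of graphs on which this chain takes exponential time to mix, as does
every chain with the same stationary distribution that alters few edges per step.
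We give a shorter, self-contained proof of their theorem, for the same graphs and
with a somewhat better exponent. It uses one exact count and one application of
the Cauchy--Schwarz inequality, and needs neither tail estimates nor a cut in the
state space of the chain.
\end{abstract}

\maketitle

\section{Overview}

The background to this note is the following counting problem.
\begin{description}
\item[\it Name] $\BIS$.
\item[\it Instance] A graph $G$ that is bipartite.
\item[\it Output] How many independent sets $G$ has.
\end{description}
Provan and Ball~\cite{PB} showed that the exact problem is $\numP$-complete.
Its approximation version is equivalent to many other natural counting
problems~\cite{DGGJ}, and is known neither to have a fully polynomial randomised
approximation scheme nor to be $\NP$-hard. A recent preprint of Liu and
Yin~\cite{LY} gives an approximation algorithm that runs in time
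$\exp(\widetilde O(N^{1/3}))$ on $N$-vertex graphs.

A rapidly mixing Markov chain for sampling independent sets would yield an
efficient approximation scheme. Chains that add or remove a few vertices at a time
fail, even on bipartite graphs of degree six~\cite{DFJ}. Ge and
\v Stefankovi\v c~\cite{GS} therefore suggested sampling a set of \emph{edges},
weighted according to its rank over $\mathbb F_2$, from which a random independent
set is easily recovered. Their chain, the GS Process, mixes rapidly on
trees~\cite{GS} and more generally on graphs of bounded tree-width~\cite{BK}.
However, Goldberg and Jerrum~\cite{GJ} constructed graphs $G_n$, on $\Theta(m)$
vertices for a parameter $m=m(n)$, on which its mixing time is
$\Omega(\exp(m/576))$. Their bound holds for every ergodic chain that has the same
stationary distribution and changes at most $m/12$ edges in a step.

The only earlier proof we know of is the original one. It starts from a partition
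of the vertex subsets into two phases, and builds a corresponding partition of the
edge subsets, with a barrier between its parts. The link with independent sets is
used to find the distribution of a certain edge statistic in each phase. Two Chernoff
bounds then show that the barrier has small probability and that the new partition
is balanced, and a conductance lemma from~\cite{DFJ} completes the argument.

We dispense with the second partition. We attach a random vertex subset to each
state of the chain, and ask only whether its phase changes in one step. The
probabilities of the phases are known exactly, and Cauchy--Schwarz bounds the
probability of a change by two values of an explicit generating function.
The outcome (Theorem~\ref{thm:main}) is the lower bound $\frac1{10}\exp(m/360)$
under the hypotheses of~\cite{GJ}. The gain in the exponent is incidental, since
sharper tail bounds would improve the original constant too.

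The graphs, the two phases and the edge statistic are all due to Goldberg and
Jerrum, who also track the phase of a vertex subset when they discuss a
Swendsen-Wang-style chain. The parity observation behind our count is used in both
\cite{GS} and~\cite{GJ}. Lemma~\ref{lem:phase} adapts the standard bottleneck
argument (see \cite[Claim~2.3]{DFJ} and \cite[\S7.2]{LPW}). Exponential weights
underlie Chernoff's bound~\cite{Chernoff}, and combining reciprocal weights with
Cauchy--Schwarz is familiar from heat kernel estimates~\cite{Davies}.
The proof below does not rely on any result from these sources.

\section{The Ge-\v Stefankovi\v c Process}

We use the conventions of~\cite{GJ}. For a finite ergodic Markov chain, consider
the first time at which the total variation distance from stationarity is at
most~$e^{-1}$. The \emph{mixing time} $\tau$ is the maximum of this time over all
initial states. A step of the chain cannot increase the distance, so at time $\tau$
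it is at most $e^{-1}$ from every initial state. If there are two or more states then
$\tau\geq1$, because some state has stationary probability at most~$\frac12$.

Let $G=(U\cup V,E)$ be a bipartite graph with at least one edge, and write
$\Si=2^U$ and $\Om=2^E$. Call a pair $(I,A)\in\Si\times\Om$ \emph{consistent} if
each vertex of $V$ is joined to $I$ by an even number of edges of~$A$. Note that
$(\emptyset,A)$ is always consistent. Let $\pi_\Si$ and $\pi_\Om$ be the
distributions of $I$ and of $A$ when $(I,A)$ is a uniformly random consistent pair.
The sets consistent with $A$ form the null space over $\mathbb F_2$ of the
bipartite adjacency matrix of~$A$, so $\pi_\Om(A)$ is proportional to
$2^{-\operatorname{rank}A}$, which is how it is defined in~\cite{GS}.

A Markov chain on $\Om$ is \emph{$d$-cautious} if each of its possible transitions
$A\to A'$ has $|A\oplus A'|\leq d$, where $\oplus$ is symmetric difference. The GS
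Process picks an edge $f$ uniformly and moves from $A$ to $A'=A\oplus\{f\}$ with
probability $\frac12\min\{1,\pi_\Om(A')/\pi_\Om(A)\}$, and otherwise stays at~$A$.
It is ergodic and $1$-cautious, with stationary distribution~$\pi_\Om$.

\section{A short proof of slow mixing}

Take any ergodic chain $(A_t)$ on $\Om$, not necessarily reversible, with
stationary distribution $\pi_\Om$ and mixing time~$\tau$. Start it from~$\pi_\Om$.
Given its trajectory, choose $I_t$ uniformly among the sets consistent with $A_t$,
independently for each~$t$. The sequence $(I_t,A_t)$ is then stationary, and each of
its terms is a uniformly random consistent pair.

\begin{lemma}\label{lem:phase}
For every partition $\Si=\Si_0\cup\Si_1$,
\[
\tau\,\Pr(I_0\in\Si_0,\ I_1\in\Si_1)\geq
\pi_\Si(\Si_0)\bigl(\pi_\Si(\Si_1)-e^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
Given $(I_0,A_0)$, the distribution of $A_\tau$ is within $e^{-1}$ of $\pi_\Om$, and
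hence that of $I_\tau$ is within $e^{-1}$ of~$\pi_\Si$. So the right-hand side is at
most $\Pr(I_0\in\Si_0,\ I_\tau\in\Si_1)$. This event implies that $I_t\in\Si_0$ and
$I_{t+1}\in\Si_1$ for some $0\leq t<\tau$. Apply the union bound and stationarity.
\end{proof}

We now recall the graphs of~\cite{GJ}. For $n\geq2$, define the integer
$m=\Theta(n)$ by $(3/2)^m\leq2^n-1<(3/2)^{m+1}$. To form $G_n$, take the complete
bipartite graph between an $n$-set $U'$ and an $m$-set $V$, and add a perfect
matching $M$ between $V$ and a new $m$-set $U''$. The sides of $G_n$ are
$U=U'\cup U''$ and~$V$. The two \emph{phases} are
$\Si_0=\{I\in\Si\mid I\cap U'=\emptyset\}$ and $\Si_1=\Si\setminus\Si_0$, and the
\emph{weight} of $A\in\Om$ is $w(A)=|A\cap M|$.

Let $Z_i(x)$ be the sum of $x^{w(A)}$ over all consistent pairs $(I,A)$ with
$I\in\Si_i$. Once $J=I\cap U'$ is fixed, this sum factorises over the vertices
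$v\in V$. At $v$, with matching edge $vu$, we choose whether $u\in I$, whether
$vu\in A$, and which of the $n$ edges from $v$ to $U'$ lie in~$A$. The number of
chosen edges from $v$ to $J$ must be odd if $u\in I$ and $vu\in A$, and even otherwise.
If $J=\emptyset$, this rules out one of the four choices for $u$ and $vu$ and leaves
the $n$ edges free, so the factor is $2^n(2+x)$. If $J\neq\emptyset$, each of the four
choices has $2^{n-1}$ completions, so the factor is $2^{n-1}(2+2x)$. Hence
\begin{equation}\label{eq:count}
Z_0(x)=2^{nm}(2+x)^m\quad\text{and}\quad Z_1(x)=2^{nm}(2^n-1)(1+x)^m.
\end{equation}
In particular $1\leq Z_1(1)/Z_0(1)<\frac32$ by the choice of $m$, so
$\alpha=\pi_\Si(\Si_0)$ satisfies $\frac25<\alpha\leq\frac12$.

Suppose that the chain is $d$-cautious, and let $F$ be the event that
$I_0\in\Si_0$ and $I_1\in\Si_1$. Put
\[
X=\bigl(\tfrac65\bigr)^{w(A_0)}\,\ind\{I_0\in\Si_0\}
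\quad\text{and}\quad
Y=\bigl(\tfrac56\bigr)^{w(A_1)}\,\ind\{I_1\in\Si_1\}.
\]
By~\eqref{eq:count},
\[
\Ex X=\alpha\,\frac{Z_0(6/5)}{Z_0(1)}=\alpha\Bigl(\frac{16}{15}\Bigr)^m,
\qquad
\Ex Y=(1-\alpha)\,\frac{Z_1(5/6)}{Z_1(1)}=(1-\alpha)\Bigl(\frac{11}{12}\Bigr)^m.
\]
Since $w(A_1)\leq w(A_0)+d$, we have $XY\geq(5/6)^d$ on~$F$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}\label{eq:cs}
\Bigl(\frac56\Bigr)^{d}\Pr(F)^2\leq\bigl(\Ex\sqrt{XY}\,\bigr)^2
\leq(\Ex X)(\Ex Y)\leq\frac14\Bigl(\frac{44}{45}\Bigr)^m.
\end{equation}
Using $1+y\leq e^y$, we get $\Pr(F)\leq\frac12\exp(d/10-m/90)$. On the other hand,
Lemma~\ref{lem:phase} gives $\tau\Pr(F)\geq\frac25(\frac12-e^{-1})>\frac1{20}$.
This proves the following, which contains the main theorem of~\cite{GJ}.

\begin{theorem}\label{thm:main}
On the graph $G_n$, every ergodic $d$-cautious Markov chain on $\Om$ with
stationary distribution $\pi_\Om$ has mixing time
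\[
\tau\geq\tfrac1{10}\exp(m/90-d/10).
\]
If $d\leq m/12$, then $\tau\geq\frac1{10}\exp(m/360)$. Taking $d=1$, the GS Process
needs time $\Omega(\exp(m/90))$ to mix, which is exponential in the number $n+2m$
of vertices.
\end{theorem}

Goldberg and Jerrum also show that a Swendsen-Wang-style chain on $\Si$ mixes
slowly, and this follows from the same inequality. That chain moves from $I_0$ to
$I_1$ by drawing $A$ uniformly among the edge sets consistent with $I_0$, and then
$I_1$ uniformly among the vertex sets consistent with~$A$. It is ergodic, as
$A=\emptyset$ is consistent with every vertex set, and its stationary distribution
is~$\pi_\Si$. In stationarity, $(I_0,A)$ and $(I_1,A)$ are both uniformly random
consistent pairs, so \eqref{eq:cs} holds with $A_0=A_1=A$ and $d=0$.
Lemma~\ref{lem:phase} holds for this chain too: the first sentence of its proof is
replaced by the definition of mixing time, and the rest is unchanged. The mixing
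time on $G_n$ is thus at least $\frac1{10}\exp(m/90)$.

\end{document}
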